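\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\bR)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

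\title[Generalised Einstein Lie groups without closed timelike curves]{Generalised Einstein Lorentzian Lie groups without closed timelike curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all Lie groups and in every dimension, the structure of the left-invariant Lorentzian generalised Einstein metrics with zero divergence that have no closed timelike curves. There are three types: local products of a Riemannian solution with Minkowski space or $AdS_3$, waves with a parallel null vector field whose fronts are Riemannian solutions, and solutions on $\sltwo\oplus\mfc$ which degenerate to near-horizon geometries. This yields a Lorentzian version of the Alekseevskii--Kimel'fel'd theorem for unimodular groups. The main tool is an existence theorem for totally geodesic null hypersurfaces, which needs no completeness assumption. On solvable groups we allow a dilaton, and prove that every supergravity background without closed timelike curves is flat or a wave with flat fronts. We also finish the classification of the four-dimensional Lorentzian solutions with zero divergence.
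\end{abstract}
\maketitle

\section{Introduction}

A generalised metric on an exact Courant algebroid amounts to a metric $g$ and a closed three-form $H$. Its generalised Ricci curvature also depends on a divergence operator $\delta$, and the data are called \emph{generalised Einstein} if this curvature vanishes \cite{GSt}. When $\delta$ comes from a dilaton, these are the equations for the metric and the three-form in the NS-NS sector of supergravity. The remaining field equation is the vanishing of the generalised scalar curvature.

Left-invariant solutions on Lie groups were classified in dimension three by Cort\'es and Krusche \cite{CK}. Cort\'es, Freibert and Galdeano \cite{CFG} reduced the Riemannian problem to the commutator ideal and showed that solvable Riemannian solutions are flat. Non-flat compact homogeneous Riemannian solutions were found in \cite{PR,LW}. In Lorentzian signature, \cite{CFG} takes $\delta=0$ and treats most almost Abelian groups, as well as the four-dimensional groups with non-degenerate commutator ideal. Its authors ask what role the commutator ideal plays in general, and which solutions are supergravity backgrounds.

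The Lorentzian problem is much less rigid, even for $H=0$. Homogeneous Ricci-flat Riemannian manifolds are flat by the theorem of Alekseevskii and Kimel'fel'd \cite{AK}. By contrast, Petrov's vacuum solution and its higher-dimensional versions \cite{ST} are non-flat Ricci-flat Lie groups, and so are many plane waves. The Petrov solutions, however, have closed timelike curves through every point \cite{ST}. We show that rigidity returns, on all Lie groups, once such curves are excluded. A spacetime without them is called \emph{chronological}.

Our main result is Theorem \ref{th:main}. A chronological solution with $\delta=0$ is of one of three types. It is locally the product of a Riemannian solution with Minkowski space or $AdS_3$, or it is a wave whose fronts are Riemannian solutions, or its Lie algebra is $\sltwo\oplus\mfc$ with $\mfc$ spacelike. Proposition \ref{pro:nearhorizon} reduces the existence of the third type to a Riemannian system. It follows that $\sltwo$ is the only simple Lie algebra with a chronological solution (Corollary \ref{co:simple}). It also follows that a chronological Ricci-flat unimodular Lie group is flat or a wave with flat fronts (Corollary \ref{co:vacuum}). Corollary \ref{co:commutator} shows that the equations reduce to Riemannian ones whenever the commutator ideal contains no timelike vector.

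On solvable groups we admit an arbitrary dilaton with left-invariant differential. Theorem \ref{th:solvable} shows that the chronological supergravity backgrounds among them are flat or are waves with flat fronts and null flux. Theorem \ref{th:4d} lists the four-dimensional solutions with $\delta=0$ and degenerate commutator ideal, and so completes the classification in \cite{CFG}.

The proof of Theorem \ref{th:main} begins with causality theory. The alternative between spacetimes with and without null lines is classical, see \cite{HE,Min}, and Galloway's null splitting theorem \cite{Ga} turns a null line into a totally geodesic hypersurface. That theorem needs completeness, which left-invariant Lorentzian metrics often lack. The key new step is Lemma \ref{le:complete}. It uses the right-invariant Killing fields to show that the energy condition forces all \emph{achronal} null geodesics to be complete, after a conformal change. Next, Proposition \ref{pro:many} is a homogeneous version of Zeghib's principle that many totally geodesic null hypersurfaces force a factor of constant curvature \cite{Ze}. We prove it directly. The algebraic part has precedents for $H=0$ in the double extension theorems of Boucetta and Tibssirte \cite{BT,Ti} and in Boucetta's description of flat Lorentzian Lie groups \cite{Bo}. The solvable case with a dilaton rests on Lawson's theorem on maximal subsemigroups \cite{La}.

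Several problems remain open. Apart from Theorem \ref{th:4d} and Corollary \ref{co:commutator}, we do not describe solutions beyond the chronological ones. We do not solve the Riemannian system of Proposition \ref{pro:nearhorizon}, and we list the wave profiles only in the situation of Theorem \ref{th:4d}. Non-zero divergences are treated only on solvable groups, and only if they come from a dilaton.

Section \ref{sec:eq} sets up the equations and Section \ref{sec:horizon} constructs the null hypersurfaces. The main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:solv} and \ref{sec:4d} deal with solvable groups and with dimension four.

\section{The generalised Einstein condition on Lorentzian Lie groups}\label{sec:eq}

\subsection{The equations for closed divergence}
Let $G$ be a connected Lie group of dimension $n\geq3$, with Lie algebra $\g$ and commutator ideal $\g'$. Let $g=\ip{\cdot}{\cdot}$ be a left-invariant metric of signature $(n-1,1)$ and $H$ a closed left-invariant three-form. We identify left-invariant tensors with tensors on $\g$, and vectors with one-forms. Scalar products of tensors are full contractions, and $|T|^2:=\ip TT$ may be negative. The symmetric part of an endomorphism $T$ is $T^S$. We set
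\[
\tau(X):=\tr\ad_X,\qquad H_X:=H(X,\cdot,\cdot),\qquad C_X:=\ip{[\cdot,\cdot]}{X},\qquad r:=\Ric-\nabla\tau .
\]

A left-invariant divergence $\delta\in(\g\oplus\g^*)^*$ is called \emph{closed} if it vanishes on $\g'\oplus\g^*$. Such a $\delta$ is a closed one-form on $G$, and so is $\xi:=-\tau-\delta$. Locally $\xi=d\varphi$, and $\delta$ is the divergence of the measure $e^{-\varphi}\vol$. All divergences in this paper are closed. The generalised Einstein condition then reads \cite{GSt,CK}
\begin{equation}\label{eq:GE}
\Ric+\nabla\xi=\tfrac14H^2,\qquad d^*H+\iota_\xi H=0,
\end{equation}
where $H^2(X,X')=\ip{H_X}{H_{X'}}$. We call $(g,H,\delta)$ a \emph{solution} if \eqref{eq:GE} holds. Solutions with $\xi=0$ are called \emph{Bismut Ricci-flat}, in any signature. On a unimodular group, these are exactly the solutions with $\delta=0$. A solution is a \emph{supergravity background} if its generalised scalar curvature
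\[
\cS:=\mathrm{scal}-\tfrac1{12}|H|^2+2\dv\xi-|\xi|^2
\]
vanishes.

The next lemma is essentially the reformulation of \eqref{eq:GE} in \cite[Section 2.4]{CFG}.

\begin{lemma}
We have $r(X,X)=-|\ad_X^S|^2+\frac14|C_X|^2$ and $\cS=\tr r-\frac1{12}|H|^2-|\delta|^2$. The equations \eqref{eq:GE} hold if and only if, for all $X,X'\in\g$,
\begin{align}
r(X,X)+\ip{[\delta,X]}{X}&=\tfrac14|H_X|^2,\label{eq:E}\\
2H(\delta,X,X')+\ip{C_X}{H_{X'}}-\ip{C_{X'}}{H_X}&=0.\label{eq:F}
\end{align}
\end{lemma}
\begin{proof}
For a left-invariant one-form $\zeta$, the Koszul formula gives $\nabla\zeta(X,X)=-\ip{[\zeta,X]}{X}$ and $\dv\zeta=-\ip\tau\zeta$. It also gives
\[
d^*H(X,X')=H(\tau,X,X')-\tfrac12\bigl(\ip{C_X}{H_{X'}}-\ip{C_{X'}}{H_X}\bigr).
\]
All claims now follow from the usual formula for the Ricci tensor \cite[7.38]{Be}.
\end{proof}

\begin{lemma}\label{le:solv}
A solvable Lie algebra $\s$ with a positive definite scalar product satisfies $\tr r\leq0$. If equality holds, then $\s$ is flat and unimodular.
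\end{lemma}
\begin{proof}
Let $(a_i)$ and $(b_j)$ be orthonormal bases of $(\s')^\perp$ and $\s'$. The Killing form vanishes on $\s'$, so
\[
\tr r=-\sum_i|(\ad_{a_i}|_{\s'})^S|^2-\tfrac14\sum_{i,j}|[a_i,a_j]|^2-\tfrac14\sum_{i,j}|[b_i,b_j]|^2 .
\]
In the case of equality, $\s$ has the form of Milnor's flat Lie algebras \cite{Mi}.
\end{proof}

\subsection{Chronology}
We time-orient $G$ by a left-invariant timelike vector field. By homogeneity, either $G$ is chronological or every point lies on a closed timelike curve. A covering of a chronological spacetime is chronological, so our local and algebraic conclusions may be proved on the universal cover. A subspace of $\g$ is \emph{non-timelike} if it contains no timelike vector.

Suppose that $K$ is a parallel null vector field. Its \emph{wave fronts} are the local quotients of the leaves of $K^\perp$ by the flow of $K$. They are Riemannian manifolds of dimension $n-2$.

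\section{Totally geodesic null hypersurfaces in chronological Lie groups}\label{sec:horizon}

This section uses only an energy condition. Every solution with $\delta=0$ satisfies it, since $|H_k|^2\geq0$ for null $k$.

\begin{theorem}\label{th:horizon}
Let $(G,g)$ be chronological, with $r(k,k)\geq0$ for all null $k\in\g$. Then $\g$ has a non-timelike subalgebra of codimension one, or $G$ contains a connected totally geodesic null hypersurface whose normal $K$ satisfies $r(K,K)=\tau(K)=0$.
\end{theorem}

A null geodesic is \emph{achronal} if no two of its points are joined by a timelike curve. It is then a \emph{ray} if it is inextendible in one direction, and a \emph{line} if it is inextendible in both. These notions are conformally invariant.

\begin{theorem}[{Galloway \cite[Theorem IV.1]{Ga}}]\label{th:Galloway}
Let $M$ be a spacetime with $\Ric(k,k)\geq0$ for all null $k$, in which every null ray is complete. Then every null line lies in a smooth totally geodesic null hypersurface.
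\end{theorem}

Galloway states this for null complete spacetimes. His proof applies the maximum principle \cite[Theorem III.4]{Ga} to the boundaries $\partial I^\pm(\gamma)$ of the future and the past of the line $\gamma$. Completeness enters only through \cite[Lemma IV.2]{Ga}, which requires it for the generators of these achronal boundaries, and the generators are rays.

Put $\varphi:=-\log\det\Ad$ and $m:=n-2$. Then $d\varphi=-\tau$ and $r=\Ric+\nabla^2\varphi$. The conformal metric $\hat g:=e^{-2\varphi/m}g$ satisfies
\begin{equation}\label{eq:conf}
\widehat{\Ric}(k,k)=r(k,k)+\tfrac1m\tau(k)^2\qquad\text{for null }k.
\end{equation}

\begin{lemma}\label{le:complete}
If $r(k,k)\geq0$ for all null $k$, then every null ray is complete for both $g$ and $\hat g$.
\end{lemma}
\begin{proof}
Let $\gamma:[-\epsilon,s_*)\to G$ be a ray, affinely parametrised for $g$, where $\epsilon>0$ and $0<s_*\leq\infty$. We write Jacobi tensors as $m\times m$ matrices in a parallel orthonormal frame of $\dot\gamma^\perp/\bR\dot\gamma$.

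\emph{Step 1: one Jacobi tensor dominates all others.} Let $P$ be the Jacobi tensor with $P(-\epsilon)=0$ and $P'(-\epsilon)=I$. An achronal geodesic has no interior conjugate points \cite[Proposition 4.5.12]{HE}, so $P$ is invertible on $[0,s_*)$. Set $M(s):=\int_0^s(P^TP)^{-1}\geq0$. Every Jacobi tensor on $[0,s_*)$ has the form $P(a+Mb)$ with constant matrices $a,b$. The Jacobi tensor $U:=P(I+M)$ is invertible, and $B:=U'U^{-1}$ is symmetric. Both $(I+M)^{-1}$ and $(I+M)^{-1}M$ have operator norm at most one. Hence
\begin{equation}\label{eq:dominate}
|\det P(a+Mb)|\leq(\|a\|+\|b\|)^m\,|\det U| .
\end{equation}
Let $w:=e^{-\varphi}|\det U|$ and $\vartheta:=(\log w)'=\tr B-\varphi'$. The Raychaudhuri equation gives
\begin{equation}\label{eq:Ray}
\vartheta'=-\tr B^2-r(\dot\gamma,\dot\gamma)\leq-\tfrac1m(\vartheta+\varphi')^2 .
\end{equation}
In particular, $\log w$ is concave.

\emph{Step 2: $w$ is not integrable.} Right-invariant vector fields $J$ are Killing. So they are Jacobi fields along $\gamma$, and $\ip J{\dot\gamma}$ is constant. Choose a basis $J_1,\dots,J_n$ of such fields with $\ip{J_i}{\dot\gamma}=0$ for $i<n$ and $\ip{J_n}{\dot\gamma}=1$. At $x\in G$, the volume $\vol(J_1,\dots,J_n)$ is a non-zero constant times $\det\Ad(x^{-1})=e^{\varphi(x)}$.

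The fields $J_1,\dots,J_{n-1}$ span $\dot\gamma^\perp$, so $\dot\gamma=\sum_{i<n}v_iJ_i$. By Cramer's rule, $|v_i|$ is a constant times $e^{-\varphi}|\det P_i|$. Here $P_i$ is the Jacobi tensor whose columns are the classes of the $J_j$ with $j\neq i,n$. Thus \eqref{eq:dominate} gives $|v_i|\leq Cw$ for some constant $C$. If $\int_0^{s_*}w$ were finite, $\gamma$ would have finite length for a right-invariant Riemannian metric. It would then have an endpoint, which is impossible for an inextendible geodesic.

\emph{Step 3: completeness.} A log-concave function is integrable on bounded intervals, and it decays exponentially once its derivative is negative. Step 2 therefore gives $s_*=\infty$ and $\vartheta\geq0$. By \eqref{eq:Ray},
\[
\bigl(e^{2\varphi/m}\vartheta\bigr)'\leq-m\bigl((e^{\varphi/m})'\bigr)^2 .
\]
Since $\vartheta\geq0$, the function $(e^{\varphi/m})'$ is square integrable on $[0,\infty)$. The Cauchy--Schwarz inequality yields $e^{2\varphi/m}\leq C'(1+s)$. So the $\hat g$-affine parameter $\int e^{-2\varphi/m}ds$ is unbounded.
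\end{proof}

\begin{lemma}\label{le:lines}
If $(G,g)$ is chronological and has no null line, then $\g$ has a non-timelike subalgebra of codimension one.
\end{lemma}
\begin{proof}
Measure lengths with a left-invariant Riemannian metric. Suppose that there are arbitrarily long achronal null geodesic segments. Translate their midpoints to $e$ and pass to a subsequence whose unit tangents converge there. The limit geodesic is achronal, because the chronological relation is open, and so it is a line. Hence the lengths of such segments are bounded.

Every point of the achronal set $\partial I^+(e)\setminus\{e\}$ lies on a null geodesic in $\partial I^+(e)$ which starts at $e$ or is past inextendible \cite[Theorem 8.1.6]{Wa}. It follows that $\partial I^+(e)$ is compact.

If $u\in\g$ is future timelike, then $\exp(\bR u)$ is not relatively compact. Otherwise $\exp(tu)$ would enter the open set $I^-(e)$ for some $t>0$, and this would close up a timelike curve. So the disjoint open sets $I^+(e)$ and $I^-(e)$ are unbounded. They are separated by the compact set $\partial I^+(e)$, so $G$ has at least two ends. Now $G$ is diffeomorphic to $G_0\times\bR^q$ with $G_0$ a maximal compact subgroup, and therefore $q=1$. The Lie algebra of $G_0$ is non-timelike by the first sentence of this paragraph.
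\end{proof}

\begin{proof}[Proof of Theorem \ref{th:horizon}]
By Lemma \ref{le:lines} we may assume that there is a null line. By \eqref{eq:conf} and Lemma \ref{le:complete}, Theorem \ref{th:Galloway} applies to $\hat g$. It gives a connected null hypersurface $N$ which is totally geodesic for $\hat g$. The Raychaudhuri equation on $N$ yields $\widehat{\Ric}(K,K)=0$, so $r(K,K)=\tau(K)=0$ by \eqref{eq:conf}. The null Weingarten maps for $g$ and $\hat g$ differ by a multiple of $\tau(K)$. Hence $N$ is also totally geodesic for $g$.
\end{proof}

\section{Chronological generalised Einstein Lie groups with zero divergence}\label{sec:main}

A \emph{standard basis} $(x_+,x_0,x_-)$ of $\sltwo$ is one with $[x_0,x_\pm]=\pm2x_\pm$ and $[x_+,x_-]=x_0$.

\begin{theorem}\label{th:main}
Let $G$ be a simply connected Lie group with a left-invariant Lorentzian generalised Einstein metric $(g,H)$ for $\delta=0$. Then $G$ is chronological if and only if one of the following holds.
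\begin{enumerate}[(i)]
\item $G$ is unimodular, and a left-invariant splitting makes $(G,g,H)$ locally a product. One factor is a Riemannian Bismut Ricci-flat Lie group, possibly a point. The other is Minkowski space of dimension $d\geq1$ with zero three-form, or $AdS_3$ with a multiple of its volume form.
\item $G$ has a parallel null vector field $K$ which spans a left-invariant line field, with $\iota_KH=0$ and $\tau$ proportional to $K$. The wave fronts are locally homogeneous and Bismut Ricci-flat.
\item $\g=\sltwo\oplus\mfc$ is a sum of ideals with $\mfc$ spacelike, and $H\neq0$. For some standard basis, $x_+$ is null and $x_+^\perp=\spa(x_+,x_0)\oplus\mfc$. The cosets of the corresponding subgroup are totally geodesic.
\end{enumerate}
\end{theorem}
\begin{proof}
We deduce the theorem from the results of the next two subsections. Let $G$ be chronological and apply Theorem \ref{th:horizon}. If it gives a hypersurface, Proposition \ref{pro:many} shows that (i) holds or that $\g$ has a null subalgebra of codimension one. A spacelike subalgebra of codimension one leads to (i) by Proposition \ref{pro:spacelike}. A null one leads to (ii) or (iii) by Proposition \ref{pro:null}.

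Conversely, in (ii), and in (i) with a Minkowski factor, $G$ has a parallel causal one-form. Its primitive is strictly monotone along timelike curves. In (i) with an $AdS_3$ factor, the developing map to the chronological spacetime $\widetilde{AdS}_3$ sends timelike curves to timelike curves. In (iii), the space of cosets is a line by the Iwasawa decomposition of $\widetilde{SL}(2,\bR)$, and the projection to it is strictly monotone along timelike curves.
\end{proof}

\begin{corollary}\label{co:simple}
If a semisimple Lie group carries a chronological left-invariant Lorentzian Bismut Ricci-flat metric, then $\g$ has an ideal isomorphic to $\sltwo$. If $\g$ is simple, the metric is locally $AdS_3$.
\end{corollary}
\begin{proof}
In case (ii), a left-invariant $k$ spanning $\bR K$ satisfies $\nabla k=\theta\otimes k$ with $\theta$ closed and left-invariant. So $\theta$ or $k$ is a non-zero closed one-form, which is impossible. In case (i), $\g$ acts by Killing fields on the Lorentzian factor, with an open orbit. A semisimple subalgebra of the Poincar\'e algebra fixes a point and hence has no open orbit. So the factor is $AdS_3$, and $\g$ maps non-trivially to $\sltwo\oplus\sltwo$. This proves the first claim. Finally, a three-dimensional Bismut Ricci-flat Lorentzian Lie group has constant non-positive curvature, and the flat case has just been excluded.
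\end{proof}

\begin{corollary}\label{co:vacuum}
A left-invariant Ricci-flat Lorentzian metric on a unimodular or solvable Lie group has closed timelike curves through every point, unless it is flat or its universal cover has a parallel null vector field with flat wave fronts.
\end{corollary}
\begin{proof}
For unimodular groups, apply Theorem \ref{th:main} with $H=0$. This excludes (iii) and the $AdS_3$ factor, and locally homogeneous Ricci-flat Riemannian manifolds are flat \cite{AK,Sp}. For solvable groups, apply Theorem \ref{th:solvable} below with $\xi=0$ and $\cS=0$.
\end{proof}

\begin{corollary}\label{co:commutator}
Let $(g,H)$ be a solution with $\delta=0$ on a simply connected group. If $\g'$ is spacelike, then (i) holds with $d=1$. If $\g'$ is degenerate, then (ii) holds.
\end{corollary}
\begin{proof}
The space $(\g')^\perp$ contains a timelike or a null vector, respectively. Its orthogonal complement is an ideal, to which Proposition \ref{pro:spacelike} or \ref{pro:null} applies.
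\end{proof}

\subsection{The product case}
In this subsection, $(g,H)$ is a solution with $\delta=0$.

\begin{lemma}\label{le:split}
Let $\g=V\oplus W$ be an orthogonal splitting with $W$ spacelike, $\tau(V)=0$ and $H\in\Lambda^3V^*\oplus\Lambda^3W^*$. Suppose that there is $\rho\in W^*$ such that
\[
\nabla_XX'\in W,\qquad \nabla_UX-\rho(X)U\in W\qquad\text{for all }X,X'\in W,\ U\in V.
\]
Then $V$ and $W$ are parallel and $G$ is unimodular.
\end{lemma}
\begin{proof}
Let $d:=\dim V$. Both $V$ and $W$ are subalgebras. For $X\in W$, the trace of $\ad_X$ on $\g/W$ is $-d\,\rho(X)$, so $\rho$ vanishes on $[W,W]$.

Let $X\in W$ be orthogonal to $[W,W]$. Then $C_X$ vanishes on $W\times W$ and on $V\times V$, while $\ad_X^S=-\rho(X)g$ on $V\times V$. For $U\in V$ and $X'\in W$ we have
\[
C_X(U,X')=2\ad_X^S(U,X')=-\ip{\nabla_UX}{X'} .
\]
The mixed terms therefore cancel in $r(X,X)$, and \eqref{eq:E} becomes
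\[
-|(\ad_X|_W)^S|^2-d\,\rho(X)^2=\tfrac14|H_X|^2\geq0 .
\]
Taking $X=\rho$ gives $\rho=0$, so $V$ and $W$ are parallel. Taking $X=\tau$ then shows that $\ad_\tau|_W$ is skew-symmetric. Hence $|\tau|^2=\tr\ad_\tau=0$, and $\tau=0$.
\end{proof}

In both applications of this lemma, $H|_V$ is zero or a constant multiple of the volume form of $V$. Then $H|_W$ is closed, so it is pulled back from the local Riemannian factor. The equations \eqref{eq:GE} with $\xi=0$ split, and both factors are Bismut Ricci-flat.

\begin{proposition}\label{pro:spacelike}
If $\g$ has a spacelike subalgebra $\h$ of codimension one, then Theorem \ref{th:main}(i) holds with $d=1$.
\end{proposition}
\begin{proof}
Let $u$ be a unit normal of $\h$. The form $C_u$ vanishes on $\h\times\h$, and $C_u(u,X)=2\ad_u^S(u,X)$ for $X\in\h$. So \eqref{eq:E} reads $-|\ad_u^S|_{\h\times\h}|^2=\frac14|H_u|^2\geq0$. Thus $H_u=0$, $\tau(u)=0$, and $\h$ is totally geodesic. Apply Lemma \ref{le:split} with $V=\bR u$ and $W=\h$.
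\end{proof}

\begin{proposition}\label{pro:many}
Let $N\subset G$ be a hypersurface as in Theorem \ref{th:horizon}. Then $\g$ has a null subalgebra of codimension one, or Theorem \ref{th:main}(i) holds.
\end{proposition}
\begin{proof}
Let $L\subset\mathbb P(\g)$ be the set of normal lines of $N$, left-translated to $e$. It is connected. If $L$ is a single line $\bR k$, then the left-invariant fields in $k^\perp$ are tangent to $N$, and so $k^\perp$ is a subalgebra.

Otherwise $L$ is infinite, and its span $V$ is Lorentzian of dimension $d\geq3$. Put $W:=V^\perp$. We write $k\in L$ if $k$ spans a line of $L$. As $L$ is connected, we have:
\begin{itemize}
\item[$(*)$] an endomorphism of $V$ for which every $k\in L$ is an eigenvector is scalar.
\end{itemize}

For $k\in L$, some translate of $N$ passes through $e$ with normal $k$. Its normal field $K$ takes values in $V$ and satisfies $\nabla_UK\in\bR K$ for tangent $U$. Differentiating $\ip XK=0$ gives
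\[
\ip{\nabla_UX}{k}=0\qquad\text{for }X\in W,\ U\in k^\perp .
\]
For $U\in W$ this holds for all $k\in L$, so $\nabla_UX\in W$. For $U\in V$ it says that $k$ is an eigenvector of the adjoint of $U\mapsto(\nabla_UX)^V$. By $(*)$, $(\nabla_UX)^V=\rho(X)U$ for some $\rho\in W^*$.

For $k\in L$ we have $\tau(k)=0$ and $|H_k|^2=4r(k,k)=0$. The latter means that $H_k$ vanishes on $k^\perp\times k^\perp$. Hence $H(V,W,W)=0$. It also shows that, for $X\in W$, every $k\in L$ is an eigenvector of the skew-symmetric endomorphism $H_X|_V$. This endomorphism vanishes by $(*)$. So Lemma \ref{le:split} applies.

Moreover, $\ip{H_k}{H_U}=0$ for $U\in k^\perp$, so $(*)$ gives $H^2=\Lambda g$ on $V$. For a unit timelike $u\in V$ we get $\Lambda=-|H_u|^2\leq0$ and
\[
d\,\Lambda=|H|_V|^2=|H|_{V\cap u^\perp}|^2+3\Lambda .
\]
If $d=3$, the Lorentzian factor is Einstein, so it is $AdS_3$, or it is flat with $H|_V=0$. If $d\geq4$, then $H|_V=0$ and the factor is Ricci-flat. It remains to show that it is flat in that case. We use that $R(X,X')k\in\bR k$ for $k\in L$ and $X,X'\in k^\perp$, which holds because $N$ is totally geodesic.

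For $d=4$, this makes every $k\in L$ a principal null direction. A non-zero Weyl tensor has at most four of these, so the factor is flat.

Let $d\geq5$. Take independent $k_1,\dots,k_{d-2}\in L$ and a basis $X,X'$ of their orthogonal complement in $V$. Write $R(X,X')k_i=c_ik_i$. Since $\ip{k_i}{k_j}\neq0$, we have $c_i+c_j=0$ for $i\neq j$, so all $c_i$ vanish. Thus $X\wedge X'$, which is a multiple of $*(k_1\wedge\dots\wedge k_{d-2})$, is an eigenvector of the curvature operator on $\Lambda^2V$. Being totally geodesic in an analytic metric, $N$ is an analytic submanifold. With the $k_i$ normalised against $u$, the bivector $*(k_1\wedge\dots\wedge k_{d-2})$ is therefore an analytic function on the connected manifold $N^{d-2}$. Its values lie in a finite union of eigenspaces, hence in a single one, and they span $\Lambda^2V$. So the factor has constant curvature, and it is flat.
\end{proof}

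\subsection{Null subalgebras of codimension one}\label{subsec:null}
We allow a closed divergence in the computations of this subsection, as they are needed again in Section \ref{sec:solv}. Let $\h=k^\perp$ be a subalgebra with $k$ null. Choose a null $l$ with $\ip kl=1$, or equivalently a complement $\s=\{k,l\}^\perp$ of $\bR k$ in $\h$. We call $\s$ the \emph{screen}. The congruence $[l,X]\equiv\alpha(X)l \pmod\h$ for $X\in\h$ defines a character $\alpha$ of $\h$. Put $t:=\ip\delta k$, and assume that $t\,\alpha(k)=0$.

Let $A\in\mathrm{End}(\s)$ be induced by $\ad_k$. For $X=k$, equation \eqref{eq:E} reads
\[
-|A^S|^2-\alpha(k)^2=\tfrac14|H_k|_{\s\times\s}|^2 .
\]
Hence $A$ is skew-symmetric, $\alpha(k)=0$ and $H(k,\h,\h)=0$. For $X,X'\in\s$ we can write
\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[X,X']&=[X,X']_\s+\Omega(X,X')k, & [k,X]&=AX-\lambda(X)k,\\
[l,X]&=\alpha(X)l+DX+\beta(X)k, & [l,k]&=Z+\mu k,
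\end{aligned}
\end{equation}
with $[X,X']_\s,DX,Z\in\s$. We set
\[
Y:=H(k,l,\cdot)\in\s,\qquad F:=H_l|_{\s\times\s},\qquad p:=\lambda-\alpha,\qquad \omega:=\tfrac12(Z+\lambda+\alpha).
\]
A superscript $\s$ marks objects formed from $[\cdot,\cdot]_\s$, $g|_\s$ and $H|_\s$. This bracket need not be a Lie bracket, and $r^\s(X,X)$ stands for $-|(\ad_X^\s)^S|^2+\frac14|C^\s_X|^2$.

The tensors in \eqref{eq:E} and \eqref{eq:F} all vanish on $(k,k)$. Their other relevant components are as follows, where $X\in\s$ and the dot runs over $\s$.
\[
\begin{array}{lcccc}
\toprule
T & T|_{\s\times\s} & T(k,l) & T(k,\cdot) & T(l,\cdot)\\ \midrule
\ad_k^S & 0 & 0 & 0 & -\frac12(Z+\lambda)\\[2pt]
\ad_l^S & D^S & \frac12\mu & \frac12(Z+\alpha) & \frac12\beta\\[2pt]
\ad_X^S & (\ad_X^\s)^S & \frac12p(X) & -\frac12AX & \frac12(\Omega(X,\cdot)-DX)\\[2pt]
C_k & 0&0&0&\alpha\\
C_l & \Omega & -\mu & -\lambda & \beta\\
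C_X & C_X^\s & -\ip ZX & -AX & D^TX\\
H_k & 0&0&0&Y\\
H_l & F & 0 & -Y & 0\\
H_X & H_X^\s & \ip YX & 0 & -F(X,\cdot)\\ \bottomrule
\end{array}
\]
The scalar product of two such tensors is
\[
\ip{T|_\s}{T'|_\s}\pm2T(k,l)T'(k,l)+2\ip{T(k,\cdot)}{T'(l,\cdot)}+2\ip{T(l,\cdot)}{T'(k,\cdot)},
\]
with the upper sign for symmetric and the lower sign for skew-symmetric tensors. This gives
\begin{equation}\label{eq:rnull}
\begin{gathered}
r(k,X)=-\ip\omega{AX},\qquad r(k,l)=\ip Z\omega,\\
r(X,X)=r^\s(X,X)-\tfrac12p(X)^2-\tfrac12\ip ZX^2+\Omega(X,AX)-2\ip{AX}{D^SX},\\
\ip{H_k}{H_X}=0,\qquad\ip{H_k}{H_l}=-2|Y|^2,\qquad |H_X|^2=|H^\s_X|^2-2\ip YX^2 .
\end{gathered}
\end{equation}

If $A\neq0$, then $\ad_k$ is not nilpotent. An eigenvector of some $\ad_X$ with non-zero eigenvalue is $\ad$-nilpotent, so $k\notin[k,\h]$. We may then choose $\s\supset[k,\h]$, which means $\lambda=0$. Call the screen \emph{adapted} if $A=0$ or $\lambda=0$. For an adapted screen, $\lambda$ and $p$, extended by zero on $k$, are characters of $\h$.

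\begin{lemma}\label{le:null}
\begin{enumerate}[(a)]
\item For every screen, $A\omega=0$, $t\omega=0$ and $tY=0$.
\item If $t=0$ and the screen is adapted, then $\lambda(Z)=\alpha(Z)$ and
\begin{equation}\label{eq:kl}
|Z|^2+2\alpha(Z)+|Y|^2+p(\delta)=0 .
\end{equation}
\item Let $G$ be simply connected and the screen adapted. If $Z=Y=p=0$, then $\iota_kH=0$ and some rescaling $K$ of $k$ is parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\delta$ is closed, $\ip\delta{AX}=t\lambda(X)$. Hence $\ip{[\delta,k]}X+\ip{[\delta,X]}k=2t\ip\omega X$. Evaluating the polarisation of \eqref{eq:E} on $(k,X)$ gives $A\omega+t\omega=0$, and \eqref{eq:F} on $(k,X)$ gives $AY+tY=0$. As $A$ is skew-symmetric, the claim follows.

(b) We have $A\alpha=0$ because $\alpha$ is a character, and $A\lambda=0$ because the screen is adapted. So $AZ=0$ by (a). The $\s$-component of the Jacobi identity for $l,k,X$ is
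\begin{equation}\label{eq:Jacobi}
[Z,X]_\s+\mu AX=[D,A]X-p(X)Z .
\end{equation}
Put $X=Z$ and pair with $Z$. This gives $p(Z)|Z|^2=0$, so $\lambda(Z)=\alpha(Z)$. Now \eqref{eq:kl} is the polarisation of \eqref{eq:E} on $(k,l)$.

(c) The Koszul formula gives $\nabla k=\theta\otimes k$, with $\theta|_\h=\lambda$ and $\theta(l)=\mu$. If $A=0$, then $[U,k]=\theta(U)k$ for all $U\in\g$, so $\theta$ is closed. If $A\neq0$, then $\alpha=\lambda=0$. So $\h$ is an ideal, and $\theta=\mu\ip k\cdot$ is again closed. Take $K=e^{-\Theta}k$ with $d\Theta=\theta$.
\end{proof}

\begin{proposition}\label{pro:null}
Let $G$ be simply connected, let $\delta=0$, and choose an adapted screen. If $\alpha(Z)=0$, for instance if $\h$ is an ideal, then $Z=Y=p=0$ and Theorem \ref{th:main}(ii) holds. If $\alpha(Z)\neq0$, then Theorem \ref{th:main}(iii) holds.
\end{proposition}
\begin{proof}
Suppose that $X\in\s$ is orthogonal to $[\h,\h]$. Then $AX=0$ and $C^\s_X=0$, so \eqref{eq:E} and \eqref{eq:rnull} give
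\begin{equation}\label{eq:char}
|(\ad_X^\s)^S|^2+\tfrac12p(X)^2+\tfrac12\ip ZX^2+\tfrac14|H_X^\s|^2=\tfrac12\ip YX^2 .
\end{equation}

Let $\alpha(Z)=0$. Then $Z=Y=0$ by \eqref{eq:kl}, and \eqref{eq:char} with $X=p$ gives $p=0$. Lemma \ref{le:null}(c) provides $K$. Next, $\tau(k)=0$ and $\tau(X)=\tr\ad_X^\s+p(X)$ for $X\in\s$. Applying \eqref{eq:char} to the $\s$-component of $\tau$ shows that $\tau|_\h=0$.

The leaves of $K^\perp$ are the cosets of the subgroup of $\h$, so the wave fronts are locally homogeneous. We have $R(K,\cdot)=0$, $\iota_KH=0$ and $\nabla_KH=\mathcal L_KH=0$. So $H$ descends to the fronts, and the restrictions of $\Ric$, $H^2$ and $d^*H$ to $K^\perp$ are the corresponding tensors of the fronts. As $\xi$ is proportional to $K$, the tensor $\nabla\xi$ vanishes on $K^\perp\times K^\perp$ and $\iota_\xi H=0$. Hence the fronts are Bismut Ricci-flat.

Now let $\alpha(Z)\neq0$. Then $\lambda(Z)=\alpha(Z)\neq0$, so $A=0$. Set $x_+:=k$ and $x_0:=2[l,k]/\lambda(Z)$. The operator $\ad_{x_0}$ acts by $2$ on $\bR k$ and by $-2$ on $\g/\h$. By \eqref{eq:Jacobi} and $p(Z)=0$, it acts nilpotently on $\h/\bR k$. So it has an eigenvector $x_-\notin\h$ with eigenvalue $-2$. The bracket $[x_+,x_-]$ is non-zero, lies in $[k,\g]=\spa(x_+,x_0)$, and commutes with $x_0$. After scaling $x_-$, we obtain a standard basis of a subalgebra $\sltwo$.

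As an $\sltwo$-module, $\g$ has the weights $\pm2$ once each, and all other weights vanish. Hence $\g=\sltwo\oplus\mfc$, where $\mfc$ is the centraliser of $\sltwo$. Since $\ad_k^2$ is non-zero and kills $\h$, we get $\h=\ker\ad_k^2=\spa(x_+,x_0)\oplus\mfc$. The ideal $\mfc$ lies in $k^\perp$ and does not contain $k$, so it is spacelike. The cosets are totally geodesic because $A^S=0$. Finally, \eqref{eq:char} with $X=\alpha$ shows that $Y\neq0$.
\end{proof}

\subsection{The Lie algebras $\sltwo\oplus\mfc$}
Call a solution of type (iii) a \emph{near-horizon solution} if it is invariant under the automorphisms $\Ad(\exp sx_0)$. It then fibres over $AdS_2$ with Riemannian fibres, like the near-horizon geometries of extremal black holes \cite{KL}.

\begin{proposition}\label{pro:nearhorizon}
Every solution of type (iii) converges to a near-horizon solution under pull-back by $\Ad(\exp sx_0)$ as $s\to\infty$. The near-horizon solutions on $\sltwo\oplus\mfc$ arise exactly from the following data on the sum of ideals $\s=\bR Z\oplus\mfc$: a positive definite scalar product, a closed three-form $H^\s$ and a vector $Y$, such that
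\begin{equation}\label{eq:NH}
\begin{gathered}
C^\s_Y=H^\s_Z,\qquad r^\s(X,X)-\tfrac14|H^\s_X|^2=\tfrac12\ip ZX^2-\tfrac12\ip YX^2,\\
\ip{C^\s_X}{H^\s_{X'}}-\ip{C^\s_{X'}}{H^\s_X}=2\ip YX\ip Z{X'}-2\ip ZX\ip Y{X'}
\end{gathered}
\end{equation}
for all $X,X'\in\s$.
\end{proposition}
\begin{proof}
Take $k=x_+$ and $\s=\bR x_0\oplus\mfc$. The components of $g$ and $H$ of positive weight under $\ad_{x_0}$ vanish, since $\h=k^\perp$ and $H(k,\h,\h)=0$. So the limit exists. It is non-degenerate, and it is a solution by continuity.

For invariant $(g,H)$ we have $l=x_-/a$ with $a:=\ip{x_+}{x_-}$. Then $Z=-x_0/a$, $\alpha(Z)=-2/a$, and $A,D,\beta,\Omega,F,\mu,p$ all vanish. The condition $dH=0$ is equivalent to $dH^\s=0$ together with $C_Y^\s=H_Z^\s$. The components of \eqref{eq:E} and \eqref{eq:F} of non-zero weight hold by invariance. On $\s\times\s$, the table turns them into the other two equations in \eqref{eq:NH}. On $(k,l)$, equation \eqref{eq:F} is $\ip pY=0$, and \eqref{eq:kl} merely fixes $a=4/(|Z|^2+|Y|^2)$.
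\end{proof}

\begin{example}
Let $\mfc=\mathfrak{su}(2)$ with a bi-invariant metric and $H^\s=\ip{[\cdot,\cdot]}{\cdot}$, and fix $J\in\mfc$. Extend $\mfc$ by an orthogonal unit vector $T$ with $\ad_T=\ad_J$ and $\iota_TH^\s=0$. The result is locally the Bismut-flat product $\bR\times S^3$, and $Z=Y=T-J$ solves \eqref{eq:NH}. This gives the familiar current--current deformations of $AdS_3\times S^3$. For $J\neq0$, the Ricci eigenvalue $-\frac12|Y|^2$ has multiplicity two. This cannot happen in (i) or (ii), so case (iii) is needed.
\end{example}

\section{Solvable generalised Einstein Lie groups with closed divergence}\label{sec:solv}

\begin{theorem}\label{th:solvable}
Let $(g,H,\delta)$ be a Lorentzian solution with closed divergence on a simply connected solvable Lie group $G$. Assume that $\delta=0$ or $\cS\geq0$. Then $G$ is chronological if and only if one of the following holds.
\begin{enumerate}[(i)]
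\item $g$ is flat, $H=0$ and $\xi$ is parallel.
\item $G$ has a parallel null vector field $K$ with flat wave fronts, $\iota_KH=0=K\wedge H$, and $\xi$ is proportional to $K$. In this case $\cS=0$.
\end{enumerate}
In particular, this applies to all supergravity backgrounds on solvable groups. Moreover, a chronological solution with $\cS>0$ is flat, with a timelike linear dilaton.
\end{theorem}

We use two known facts. The first is Lawson's theorem \cite{La}, see also \cite[Chapter V]{HHL}. Let $G$ be simply connected and solvable, and let $\Gamma\subset\g$ generate $\g$ as a Lie algebra. Then $\exp(\bR_{\geq0}\Gamma)$ generates $G$ as a semigroup, unless $\Gamma$ lies in a closed half-space bounded by a subalgebra. The second concerns a subalgebra $\h\subset\g$ of codimension one. The quotient of $\g$ by the largest ideal contained in $\h$ is $\bR$, $\mathfrak{aff}_\bR$ or $\sltwo$ \cite{Ho}.

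\begin{proof}
In (i) and (ii) there is a parallel causal one-form, so $G$ is chronological. Conversely, let $G$ be chronological. Lawson's theorem, with $\Gamma$ the open future cone, gives a non-timelike subalgebra $\h=\ker\eta$ of codimension one.

Suppose that all non-zero closed one-forms in $\g^*$ are spacelike. Then $\h$ is not an ideal, so it contains an ideal $\mfc$ with $\g/\mfc\cong\mathfrak{aff}_\bR$. The annihilator of $\mfc$ is spanned by $\eta$ and a closed form $\zeta$. It contains the causal form $\eta$, so it is degenerate or Lorentzian. We are therefore in one of the following cases.

\emph{Case 1: some closed $u\in\g^*$ is timelike.} Equation \eqref{eq:E} for $X=u$ shows that $\ad_u$ is skew-symmetric and $H_u=0$. So $u$ is parallel, and $u^\perp$ is a solvable Riemannian solution. By \cite[Corollary 3.3]{CFG}, $g$ is flat and $H=0$. Then $\nabla\xi=0$ by \eqref{eq:GE}, and $\cS=-|\xi|^2$.

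\emph{Case 2: no closed form is timelike, and either some closed form is null or the annihilator of $\mfc$ is degenerate.} In the first subcase, let $k$ be the closed null form and replace $\h$ by the ideal $k^\perp$, so that $\alpha=0$. In the second, $k=\eta$ is null and $\zeta(k)=0$, and we scale $\zeta$ so that $\zeta|_\h=\alpha$. In both, Subsection \ref{subsec:null} applies. Moreover $\alpha(Z)=0$, since $\alpha$ is the restriction of a closed form.

We claim that $t=\ip\delta k$ vanishes. In the first subcase, $\spa(\delta,k)$ would otherwise contain a closed timelike form. In the second, suppose that $t\neq0$ and choose a screen containing the vector $\zeta$. Lemma \ref{le:null}(a) gives $\omega=Y=0$. Since $\zeta$ is closed, we have $C_\zeta=0$, $A\zeta=0$ and $\ip Z\zeta=0$, and \eqref{eq:E} for $X=\zeta$ gives $p(\zeta)=0$. But $\omega=0$ yields $p(\zeta)=-2|\zeta|^2\neq0$. This proves the claim.

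If $A=0$, then $\s\cong\h/\bR k$ is a solvable Lie algebra. If $A\neq0$, then $k\notin\g'$, because $\g'$ consists of $\ad$-nilpotent elements. We then choose $\s\supset[\h,\h]$, so that $\s$ is an ideal of $\h$ and $\Omega=\lambda=0$. In both situations the screen is adapted and $\Omega(X,AX)=0$. Also $\tr(AD^S)=0$. So \eqref{eq:rnull} and Lemma \ref{le:null}(b) give
\[
\tr r=\tr r^\s-\tfrac12|p|^2+\tfrac12|Z|^2,\qquad|H|^2=|H^\s|^2-6|Y|^2,\qquad|Z|^2+|Y|^2=-\ip p{\delta_\s},
\]
where $\delta_\s$ is the $\s$-component of $\delta$. Hence
\[
\cS=\tr r^\s-\tfrac1{12}|H^\s|^2-\bigl(\tfrac12|p|^2+\tfrac12\ip p{\delta_\s}+|\delta_\s|^2\bigr).
\]
The bracket is positive definite in $(p,\delta_\s)$, and $\tr r^\s\leq0$ by Lemma \ref{le:solv}. If $\cS\geq0$, it follows that $\tr r^\s$, $H^\s$, $p$ and $\delta_\s$ vanish, and then so do $Z$ and $Y$. If $\delta=0$, then $Z=Y=0$, and the trace of \eqref{eq:E} is $\tr r^\s-\frac12|p|^2=\frac14|H^\s|^2$. This gives the same conclusion.

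Lemma \ref{le:null}(c) now provides $K$. The wave fronts are locally isometric to the group of $\s$, which is flat and unimodular by Lemma \ref{le:solv}. Thus $\tau$, $\delta$ and $H$ vanish on $\h$, and (ii) holds.

\emph{Case 3: all non-zero closed forms are spacelike, and the annihilator of $\mfc$ is Lorentzian.} We show that $\delta\neq0$ and $\cS<0$, so that this case does not occur. The ideal $\mfc$ is spacelike. Choose an orthonormal basis $(u,z)$ of $\mfc^\perp$ with $u$ timelike and $z$ proportional to $\zeta$. Then $[z,u]=au+E$ with $a\neq0$ and $E\in\mfc$. For $v\in\{u,z\}$, let $D_v:=\ad_v|_\mfc$ and $F_v:=H_v|_{\mfc\times\mfc}$. Let $Y:=H(u,z,\cdot)\in\mfc$. Direct computation gives
\begin{gather*}
r(u,u)=-|D_u^S|^2-\tfrac12|E|^2,\qquad r(z,z)=-|D_z^S|^2-a^2+\tfrac12|E|^2,\\
\tr r=\tr r^\mfc+|D_u^S|^2+r(z,z),\qquad |H|^2=|H^\mfc|^2+3|H_z|^2-3|F_u|^2,\\
|H_u|^2=|F_u|^2+2|Y|^2,\qquad|H_z|^2=|F_z|^2-2|Y|^2 .
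\end{gather*}
Put $b:=\ip\delta z$ and $Q:=|D_u^S|^2+\frac14|F_u|^2\geq0$. Equation \eqref{eq:E} for $z$ and for $u$ yields
\[
\tfrac12(|E|^2+|Y|^2)\geq a^2,\qquad -ab=Q+\tfrac12(|E|^2+|Y|^2)\geq Q+a^2 .
\]
So $b^2\geq a^2+2Q$, and in particular $\delta\neq0$. The form $\delta-bz$ is closed, hence spacelike or zero, and thus $|\delta|^2\geq b^2$. Using $r(z,z)=\frac14|H_z|^2$ and Lemma \ref{le:solv}, we obtain
\[
\cS=\tr r^\mfc-\tfrac1{12}|H^\mfc|^2+Q-|\delta|^2\leq-a^2<0 .\qedhere
\]
\end{proof}

The hypothesis on $\delta$ or $\cS$ cannot be dropped, as the Poincar\'e patch of $AdS_3$ shows. Nor can ``flat wave fronts'' be improved to ``plane wave''.

\begin{example}
Let $\sigma:=e^x(\cos y\,dz_1+\sin y\,dz_2)$, and consider on $\bR^6$ the metric
\[
g=2\,du\,(dv+\sigma)+\tfrac12e^{2x}du^2+dx^2+dy^2+dz_1^2+dz_2^2 .
\]
On the Euclidean fronts we have $d^*d\sigma=0$ and $|d\sigma|^2=4e^{2x}=2\Delta(\frac12e^{2x})$. So $g$ is Ricci-flat. It is not a plane wave, because $d\sigma$ is not parallel on the fronts. A unimodular group $\bR^4\rtimes\bR^2$ acts simply transitively by isometries. It is generated by $\partial_u$, $\partial_v$, $\partial_{z_1}$, $\partial_{z_2}$, $\partial_x-u\partial_u+v\partial_v$ and $\partial_y+z_1\partial_{z_2}-z_2\partial_{z_1}$.
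\end{example}

\section{Four-dimensional generalised Einstein Lorentzian Lie algebras with degenerate commutator ideal}\label{sec:4d}

No causality assumption is made in this section.

\begin{theorem}\label{th:4d}
Let $(\g,g,H)$ be a four-dimensional Lorentzian solution with $\delta=0$ and degenerate commutator ideal. Then there are null vectors $k,l$ with $\ip kl=1$ and an orthonormal basis $(e_1,e_2)$ of $\s=\{k,l\}^\perp$ such that $H=b\,k\wedge e_1\wedge e_2$ and
\[
[e_1,e_2]=ak,\qquad[k,X]=0,\qquad[l,X]=DX+\beta(X)k,\qquad[l,k]=\mu k
\]
for $X\in\s$. Here $a,b,\mu\in\bR$, $\beta\in\s^*$ and $D\in\mathrm{End}(\s)$ satisfy
\begin{equation}\label{eq:4d}
a(\mu-\tr D)=0,\qquad a^2=b^2+2\mu^2+2|D^S|^2 .
\end{equation}
Conversely, all such data define a solution with $\delta=0$.
\end{theorem}
\begin{proof}
Let $k$ span $\g'\cap(\g')^\perp$. Then $\h=k^\perp$ is an ideal, so $\alpha=0$. Proposition \ref{pro:null} gives $Z=Y=\lambda=0$ and $\tau|_\h=0$. As $\dim\s=2$, the last condition forces $[\cdot,\cdot]_\s=0$, and also $H^\s=0$.

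Suppose that $A\neq0$. Summing \eqref{eq:E} over $e_1,e_2$ and using \eqref{eq:rnull} gives $\Omega=0$. Then $\h$ is solvable, and hence so is $\g$. Thus $k\in\g'$ is $\ad$-nilpotent, a contradiction.

So $A=0$, and the brackets and $H$ have the stated form. For data of this form, $H$ is closed, and the Jacobi identity is the first equation in \eqref{eq:4d}. By the table in Subsection \ref{subsec:null}, the only non-trivial component of \eqref{eq:E} and \eqref{eq:F} is \eqref{eq:E} for $X=l$. This is the second equation in \eqref{eq:4d}.
\end{proof}

\begin{corollary}
A four-dimensional Lie algebra admits a Lorentzian generalised Einstein metric with $\delta=0$ if and only if it appears in \cite[Theorem 5.1]{CFG} or contains the Heisenberg algebra $\h_3$ as an ideal. In the notation of \cite[Table 1]{CFG}, the algebras $A_{4,7}$, $A_{4,8}$, $A_{4,9}^\alpha$, $A_{4,10}$ and $A_{4,11}^\alpha$ admit such metrics, while $\mathfrak{aff}_{\mathbb C}$ and $\mathfrak{aff}_\bR\oplus\mathfrak{aff}_\bR$ do not.
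\end{corollary}
\begin{proof}
Non-degenerate commutator ideals are covered by \cite[Theorem 5.1]{CFG}. If $a=0$ in Theorem \ref{th:4d}, then $\mu=0$ and $D$ is skew-symmetric, so $\g$ is $\bR^4$, $\mathfrak e(2)\oplus\bR$ or $\h_3\oplus\bR$. If $a\neq0$, then $k^\perp\cong\h_3$. Conversely, every derivation of $\h_3$ is given by some $(D,\beta)$ with $\mu=\tr D$. By rescaling $k$ we can make $|a|$ as large as we like, and then \eqref{eq:4d} can be solved for $b$.
\end{proof}

\end{document}
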